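\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[An elementary proof of the Osserman--Ru estimate]
{An elementary proof of the Osserman--Ru estimate for the Gauss curvature
of minimal surfaces in $\R^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the curvature estimate of Osserman and Ru, for minimal surfaces whose
Gauss map misses more than $m(m+1)/2$ hyperplanes, using only linear algebra
and classical function theory of one variable.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short, self-contained proof of the following theorem of
Osserman and Ru [OR].

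\begin{theorem}[Main Theorem]\label{main}
Fix hyperplanes $H_1,\dots,H_q$ in general position in $\PP^{m-1}(\C)$, with
$q>m(m+1)/2$. There is a constant $C$, determined by these hyperplanes alone,
such that
\begin{equation}\label{estimate}
|K(p)|^{1/2}\,d(p)\le C
\end{equation}
at every point $p$ of every immersed minimal surface $x:M\to\R^m$ whose
generalized Gauss map omits $H_1,\dots,H_q$.
\end{theorem}

Here $K$ is the Gauss curvature, and $d(p)$ is the distance to the boundary,
that is, the infimum of the lengths of divergent paths starting at $p$. The
left side of (\ref{estimate}) is read as $0$ when $K(p)=0$.

Osserman [O] had obtained (\ref{estimate}) when a whole neighborhood of a
hyperplane is omitted. For complete surfaces $d\equiv\infty$, so the Main
Theorem also contains the next result, which Fujimoto [F2] first proved for
nondegenerate Gauss maps.

\begin{theorem}[Ru {[Ru]}]\label{ru}
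A complete minimal surface in $\R^m$ is flat if its generalized Gauss map
omits more than $m(m+1)/2$ hyperplanes in general position.
\end{theorem}

The number $m(m+1)/2$ cannot be lowered. Fujimoto [F2] showed this for odd
$m$, and Katsuta [K] has completed the even case. For the classical Gauss map
in $\R^3$, an estimate with five omitted points is due to Fujimoto [F1], and
Z.~Liu [L] has found the sharp dependence of the constant on their separation.

\bigskip
The proof in [OR] follows a method of Ros [Ro]. It rescales a sequence of
counterexamples, shows that they converge to a complete nonflat surface, and
then quotes a refinement of Theorem~\ref{ru}. The convergence requires
Osserman's estimate, Green's hyperbolicity theorem [G] and a Laplacian
comparison theorem. Theorem~\ref{ru} in turn requires the derived curves of the
Gauss map, a negatively curved pseudo-metric built from their contact
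functions, and Nochka weights. Liu and Pang [LP] recast the reduction as a
principle about normal families; see also [KK], and [CLLR], [CH] for
extensions. As far as we know, all existing proofs of the Main Theorem rest on
some form of Theorem~\ref{ru}.

The proof below uses none of these results, and it takes no limit of surfaces
or of metrics. Its one analytic estimate is a bound for a Wronskian
(Lemma~\ref{wronskian}), which comes from the inequalities of Harnack and
Cauchy. We apply it twice. On the plane, with Liouville's theorem, it bounds
the derivative of the Gauss map. On the disk it gives a holomorphic vector
field of bounded length, and the Schwarz lemma applied to an integral curve
then bounds $d(p)$. Theorem~\ref{ru} comes out as a corollary. As in [OR], the
constant $C$ is not explicit.

Several ideas are borrowed. Dividing a Wronskian by a product of linear forms
goes back to Cartan [C]. Lemmas~\ref{select} and~\ref{product} are a reduced
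form of Nochka's construction ([N], see also [V]), in which a few hyperplanes
are discarded and the rest get equal weight. The rescaling in
Theorem~\ref{landau} is that of Zalcman [Z] and Brody [B]. The integral curve
in Lemma~\ref{halve} plays the part of the maximal flat disk of Osserman [O]
and Fujimoto [F1], [F2], and the repeated halving at the end is the usual
point-selection argument.

\section{Preliminary theorems and lemmas}

Write $H_j=\{L_j=0\}$, where $L_j$ is a linear form of norm $1$ on $\C^m$.
General position means that any $m$ of the $L_j$ are linearly independent.
Let $D$ be the unit disk. For a holomorphic map $f$ from a plane domain to
$\C^m\setminus\{0\}$, put
\[
f^\#=\frac{|f\wedge f'|}{|f|^2},\qquad
|f\wedge f'|^2=\sum_{i<j}|f_if_j'-f_jf_i'|^2 .
\]
This is the norm of the derivative of $[f]$ in the Fubini--Study metric, for
which the distance between $[u]$ and $[v]$ is
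$\arccos\bigl(|\langle u,v\rangle|/|u||v|\bigr)$. It does not change when $f$
is multiplied by a holomorphic function without zeros.

\begin{definition}
Such a map $f$ is \emph{admissible} if each function $L_jf$ either has no zeros
or vanishes identically.
\end{definition}

The second alternative is allowed so that admissibility passes to limits.

\begin{lemma}\label{compact}
Let $\Omega$ be $D$ or $\C$. Let $f_n$ be admissible maps on disks centered at
$0$ that exhaust $\Omega$, with $f_n^\#$ uniformly bounded on compact sets.
Then, for some $j$ and along a subsequence, $L_jf_n$ has no zeros and
$f_n/L_jf_n$ converges uniformly on compact sets to an admissible map $F$ on
$\Omega$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, a subsequence of $[f_n]$ converges to a
holomorphic map $g:\Omega\to\PP^{m-1}(\C)$. Choose $j$ with $g(0)\notin H_j$.
For large $n$ we have $L_jf_n(0)\ne0$, so $[f_n]$ omits $H_j$. By Hurwitz's
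theorem $g$ omits $H_j$ too, and hence the affine coordinates $f_n/L_jf_n$
converge. The limit is admissible, again by Hurwitz's theorem.
\end{proof}

The next two lemmas are linear algebra. Fix a subspace $V\subset\C^m$ of
dimension $k\ge1$. For $S\subset\{1,\dots,q\}$, let $r(S)$ be the rank of the
forms $L_j|_V$, $j\in S$. We call $S$ \emph{independent} if $r(S)=|S|$,
\emph{thin} if $r(S)<k$, and a \emph{basis} if $r(S)=|S|=k$.

\begin{lemma}\label{select}
There are a set $J\subset\{1,\dots,q\}$ and a number $\theta>0$ such that
\[
|J|>\theta\,\frac{k(k+1)}2,\qquad\text{and}\qquad
|S|\le\theta\,r(S)\quad\text{for every thin } S\subset J .
\]
\end{lemma}

\begin{proof}
Let $c=m-k$. Let $\nu(S)=|S|-r(S)$, which is the dimension of the space of
linear relations among the $L_j|_V$, $j\in S$. If $S$ is thin, these forms
vanish on a subspace of dimension $k-r(S)>0$. General position then gives
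$m-|S|\ge k-r(S)$, that is,
\begin{equation}\label{nullity}
\nu(S)\le c\qquad\text{for thin } S.
\end{equation}
Put $\theta_0=1+2c/k$. Then
\begin{equation}\label{count}
q-\theta_0\frac{k(k+1)}2\ \ge\ \frac{m(m+1)}2+1-\theta_0\frac{k(k+1)}2
\ =\ \frac{c(c-1)}2+1\ \ge\ \max(c,1).
\end{equation}
Call a thin set $S$ \emph{crowded} if $|S|>\theta_0r(S)$, or equivalently
$\nu(S)>(2c/k)\,r(S)$. If no set is crowded, take $J=\{1,\dots,q\}$ and
$\theta=\theta_0$.

Otherwise let $T$ be a maximal crowded set. By (\ref{nullity}), $c>0$ and
$r(T)<k/2$. Let $T_0$ be a maximal independent subset of $T$, and form $J$ by
deleting $T\setminus T_0$ from $\{1,\dots,q\}$. This deletes $\nu(T)\le c$
indices, so $|J|\ge\theta_0k(k+1)/2$ by (\ref{count}). It now suffices to show
that $|S|<\theta_0r(S)$ for every nonempty thin $S\subset J$, for then any
$\theta$ slightly less than $\theta_0$ will do.

Suppose instead that such an $S$ has $\nu(S)\ge(2c/k)\,r(S)$. Then
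$r(S)\le k/2$ by (\ref{nullity}), so $S\cup T$ is thin. Since
$S\cap T\subset T_0$ is independent, the spaces of relations of $S$ and of $T$
meet only in $0$. Therefore
\[
\nu(S\cup T)\ge\nu(S)+\nu(T)>\frac{2c}k\bigl(r(S)+r(T)\bigr)
\ge\frac{2c}k\,r(S\cup T).
\]
Thus $S\cup T$ is crowded, and maximality gives $S\subset T\cap J=T_0$. But
then $\nu(S)=0<r(S)$, contrary to the choice of $S$.
\end{proof}

The two inequalities of the lemma show that $J$ itself is not thin. Taking
$S=\{j\}$ shows that no $L_j$ with $j\in J$ vanishes on all of $V$.

\begin{lemma}\label{product}
With $J$ and $\theta$ as above, there is a constant $C$ with the following
property. For each unit vector $v\in V$ with $L_jv\ne0$ for all $j\in J$, some
basis $B\subset J$ satisfies
\[
\prod_{j\in B}|L_jv|\le C\prod_{j\in J}|L_jv|^{1/\theta}.
\]
\end{lemma}

\begin{proof}
List $J$ in increasing order of $|L_jv|$. Let $B$ consist of those $j$ for which
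$L_j|_V$ is not in the span of its predecessors. Each set
$S_t=\{j\in J:|L_jv|<e^{-t}\}$ is an initial segment of the list, so
$r(S_t)=|S_t\cap B|$. If $S$ is not thin, then $\max_{j\in S}|L_j|$ is a norm
on $V$. Hence there is a $t_0>0$, independent of $v$, such that $S_t$ is thin
for $t\ge t_0$. By Lemma~\ref{select},
\begin{align*}
\sum_{j\in J}\log\frac1{|L_jv|}=\int_0^\infty|S_t|\,dt
&\le qt_0+\theta\int_0^\infty|S_t\cap B|\,dt\\
&=qt_0+\theta\sum_{j\in B}\log\frac1{|L_jv|}.\qedhere
\end{align*}
\end{proof}

We come to the central estimate. Put $\delta(z)=1-|z|^2$ if $\Omega=D$, and
$\delta(z)=1$ if $\Omega=\C$.

\begin{lemma}\label{wronskian}
Let $F$ be admissible on $\Omega$, with $\delta F^\#$ bounded. Then there are an
integer $N\ge0$ and a holomorphic function $\Psi$ on $\Omega$, with
$\Psi(0)=1$, such that
\[
|\Psi|\,|F|^{N+1}\delta^N\quad\text{is bounded on }\Omega .
\]
\end{lemma}

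\begin{proof}
Let $V$ be the linear span of $F(\Omega)$, let $k=\dim V$, and take $J$ and
$\theta$ from Lemma~\ref{select}. For $j\in J$ the function $L_jF$ is not
identically zero, so it has no zeros. The $k$ coordinates of $F$ in a basis of
$V$ are linearly independent functions, so their Wronskian $W$ is not
identically zero. Put $s=k(k-1)/2$. Since $|J|>\theta(s+k)$, we can fix a
positive integer $\ell$ so large that
\[
w=\frac{s+k+1/\ell}{|J|}\qquad\text{satisfies}\qquad \alpha=w\theta<1 .
\]

Choose $A\ge1$ with $\delta F^\#\le A$. Given $a\in\Omega$, let
$v=F(a)/|F(a)|$, and let $D_a$ be the disk of radius $\delta(a)/(4A)$ about
$a$. This disk lies in $\Omega$, and on it $\delta\ge\delta(a)/2$. So
$[F]$ maps $D_a$ into the ball of radius $1/2$ about $[v]$. As
$\cos(1/2)>1/2$, the holomorphic function $u=2\langle F,v\rangle$ satisfies
$|u|\ge|F|$ on $D_a$, and $u(a)=2|F(a)|$. Thus the functions
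\[
\varphi_j=L_jF/u,\qquad j\in J,
\]
satisfy $0<|\varphi_j|\le1$ on $D_a$ and $|\varphi_j(a)|\le|L_jv|$.

Apply Harnack's inequality to the nonnegative harmonic function
$-\log|\varphi_j|$. It gives $|\varphi_j|\le|L_jv|^\alpha$ on the concentric
disk whose radius is $(1-\alpha)/(1+\alpha)$ times that of $D_a$. By Cauchy's
inequalities,
\[
|\varphi_j^{(i)}(a)|\le C\,\delta(a)^{-i}\,|L_jv|^\alpha,\qquad 0\le i<k .
\]
Here and below $C$ denotes constants independent of $a$.

Let $B$ be the basis that Lemma~\ref{product} assigns to $v$. The Wronskian of
the $\varphi_j$, $j\in B$, equals $c_BW/u^k$, where $c_B\neq0$ is one of
finitely many constants. Expanding the determinant at $a$, we find
\[
\delta(a)^s\,\frac{|W(a)|}{|F(a)|^k}\le C\prod_{j\in B}|L_jv|^\alpha
\le C\prod_{j\in J}|L_jv|^{w}.
\]
Since $w|J|-k=s+1/\ell$ and $a$ is arbitrary, this says that
\[
\delta^s\,|F|^{s+1/\ell}\,|W|\prod_{j\in J}|L_jF|^{-w}\le C
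\qquad\text{on }\Omega .
\]
Raise this to the power $\ell$. We get the required bound with $N=s\ell$ and
\[
\Psi=W^\ell\prod_{j\in J}(L_jF)^{-w\ell}\not\equiv0,
\]
where the powers are single-valued because $\Omega$ is simply connected.
Finally, divide $\Psi$ by the first nonzero term of its Taylor series at $0$.
This makes $\Psi(0)=1$ and preserves boundedness, trivially for $|z|\ge1/2$ and
by continuity for $|z|\le1/2$.
\end{proof}

The first application is a Landau-type bound. It is classical (Dufresnoy [D];
see also [G], and [CE] for explicit constants), but we can now prove it in a few
lines.

\begin{theorem}\label{landau}
There is a constant $A$ such that $(1-|z|^2)f^\#(z)\le A$ for every admissible
map $f$ on $D$ and every $z\in D$.
\end{theorem}

\begin{proof}
If not, then after composing with automorphisms of $D$ we have admissible maps
with $f_n^\#(0)\to\infty$. Let $(\frac12-|z|)f_n^\#(z)$ attain its maximum
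$R_n$ over $|z|\le\frac12$ at $z_n$. Then $R_n\to\infty$, and the maps
\[
\tilde f_n(\zeta)=f_n\bigl(z_n+\zeta/f_n^\#(z_n)\bigr),\qquad |\zeta|<R_n/2,
\]
satisfy $\tilde f_n^\#\le2$ and $\tilde f_n^\#(0)=1$. Lemma~\ref{compact} gives
an admissible $F$ on $\C$ with $F^\#\le2$ and $F^\#(0)=1$. Also $L_jF\equiv1$
for some $j$, so $|F|\ge1$. By Lemma~\ref{wronskian}, $|\Psi||F|^{N+1}$ is
bounded on $\C$. Liouville's theorem shows first that $\Psi\equiv1$, and then
that $F$ is constant. This contradicts $F^\#(0)=1$.
\end{proof}

\section{Proof of the main theorem}

As usual $M$ is connected and oriented, and carries the complex structure of
its induced metric. In a holomorphic coordinate $z$, the map
$f=\sqrt2\,\partial x/\partial z$ is holomorphic and nowhere zero, and $[f]$ is
the generalized Gauss map. The metric and its curvature are
\begin{equation}\label{curvature}
ds=|f|\,|dz|,\qquad
K=-\frac{\Delta\log|f|}{|f|^2}=-2\Bigl(\frac{f^\#}{|f|}\Bigr)^2 .
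\end{equation}
Theorem~\ref{landau} controls $f^\#$, so what remains is to bound $d$ by a
multiple of $|f|$.

To any admissible $f$ on $D$ we attach the metric $ds=|f||dz|$ and the function
\[
\rho(z)=(1-|z|^2)\,|f(z)|,
\]
which is the ratio of $ds$ to the hyperbolic metric $|dz|/(1-|z|^2)$. If
$\sigma$ is an automorphism of $D$, then $(f\circ\sigma)\sigma'$ is admissible,
with metric $\sigma^*ds$ and ratio $\rho\circ\sigma$.

\begin{lemma}\label{halve}
There is a constant $R$ such that, for every admissible $f$ on $D$, every point
$p\in D$ can be joined by a path of $ds$-length at most $R\rho(p)$ to a point
$p'$ with $\rho(p')\le\rho(p)/2$.
\end{lemma}

\begin{proof}
Suppose that the statement fails for $R=n$, for every $n$. Move the offending
point to $0$ and multiply the map by a constant. We obtain admissible maps
$f_n$ with $|f_n(0)|=1$ such that
\begin{equation}\label{half}
\rho_n>\tfrac12\quad\text{along every path from $0$ of $ds_n$-length at most }n.
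\end{equation}
By Theorem~\ref{landau} and Lemma~\ref{compact}, we may pass to a subsequence
and write $f_n=h_nF_n$, where $h_n=L_jf_n$ has no zeros and $F_n$ converges on
compact sets to an admissible $F$. Note that $|h_n(0)|\le1$ and
$\delta F^\#\le A$. Lemma~\ref{wronskian} provides $N$, $\Psi$ and a constant
$C_0$ with
\[
\Psi(0)=1,\qquad |\Psi||F|^{N+1}\delta^N<C_0\quad\text{on }D .
\]
Define holomorphic functions $X_n=\Psi/h_n^{N+1}$. They satisfy
\begin{equation}\label{field}
|X_n(0)|\ge1,\qquad |X_n||f_n|\,\rho_n^N=|\Psi||F_n|^{N+1}\delta^N ,
\end{equation}
and $|X_n||f_n|$ is the $ds_n$-length of the vector field with components
$X_n$.

Put $b=2^NC_0$, and let $U_n$ be the set of points that can be reached from $0$
by a path of $ds_n$-length at most $b$. If $n\ge b$, such a path has hyperbolic
length at most $2b$, by (\ref{half}). So $U_n$ lies in the compact disk
$E=\{|z|\le\tanh2b\}$, which does not depend on $n$. Since $F_n\to F$ uniformly
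on $E$, we can fix $n\ge b$ such that $|\Psi||F_n|^{N+1}\delta^N<C_0$ on $E$.
Then (\ref{half}) and (\ref{field}) give
\begin{equation}\label{speed}
|X_n||f_n|<b\quad\text{on }U_n .
\end{equation}

Now solve the differential equation
\[
\phi'(t)=X_n(\phi(t)),\qquad\phi(0)=0,
\]
in complex time. Let $|t|<T$ be the largest disk on which it has a holomorphic
solution with values in $D$. Since $|\phi'(0)|\ge1$, the Schwarz lemma gives
$T\le1$.

Follow $\phi$ along any radius of this disk. As long as the $ds_n$-length
traveled is at most $b$, the point lies in $U_n$, and by (\ref{speed}) its speed
is less than $b$. So the length cannot reach $b$ at a time less than $1$.
Therefore all values of $\phi$ lie in $U_n\subset E$.

Because $E$ is compact, there is an $\eta>0$ such that the solution starting at
any point of $E$ exists in $D$ for complex times of modulus less than $\eta$.
Restart the equation at each point $\phi(t)$, $|t|<T$. By uniqueness these
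solutions fit together and extend $\phi$ to $|t|<T+\eta$. This contradicts the
choice of $T$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $p\in M$. The universal covering of $M$ carries the nonconstant harmonic
functions coming from $x$, so it is not the sphere. By the uniformization
theorem there is a holomorphic covering $\pi:\Omega\to M$ with $\pi(0)=p$, where
$\Omega$ is $\C$ or $D$. The map $f=\sqrt2\,\partial(x\circ\pi)/\partial z$ is
admissible, since the Gauss map omits every $H_j$.

If $\Omega=\C$, apply Theorem~\ref{landau} to $f(\lambda z)$ and let
$\lambda\to\infty$. This gives $f^\#(0)=0$, so $K(p)=0$ and there is nothing to
prove.

Let $\Omega=D$. Starting from $p_0=0$, use Lemma~\ref{halve} repeatedly. We get
points $p_i$ with $\rho(p_i)\le2^{-i}|f(0)|$, and paths from $p_i$ to $p_{i+1}$
of length at most $2^{-i}R|f(0)|$. Together they form a path $\gamma$ of length
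at most $2R|f(0)|$. It has no limit point at its end in the sense of converging
in $D$, because $\rho(p_i)\to0$ while $\rho$ is positive and continuous. Since
$\pi$ is a covering, $\pi\circ\gamma$ does not converge in $M$ either. A path of
finite length converges to any of its cluster points, so $\pi\circ\gamma$ has
none, and it is divergent. Hence
\[
d(p)\le2R\,|f(0)| .
\]
On the other hand, (\ref{curvature}) and Theorem~\ref{landau} give
\[
|K(p)|^{1/2}\le\frac{\sqrt2\,A}{|f(0)|}.
\]
Multiplying, we obtain (\ref{estimate}) with $C=2\sqrt2\,AR$. The constants $A$
and $R$ depend only on $H_1,\dots,H_q$.
\end{proof}

\end{document}
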